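# Variable-length compression with side information, up to a vanishing remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakai and Tan determined the minimum expected length of a variable-length code with side information, under maximum and average error criteria, up to $O(\log n)$. We determine both limits up to $o(1)$, uniformly in the error probability $\varepsilon\in[0,1]$. We assume only finite entropy and a finite third moment, and we cover lattice, nonlattice and degenerate sources. Under the average criterion, the third moment is necessary even for an $O(1)$ remainder. No universal rate can replace the $o(1)$.

## 1. The problem and previous results

Let $(X_j,Y_j)$ be i.i.d. copies of $(X,Y)$, where $X$ takes countably many values and $Y$ is arbitrary. Logarithms are to base 2. Put
$$\iota=-\log P_{X|Y}(X|Y),\qquad h(Y)=E[\iota\mid Y],\qquad H=E\iota ,$$
and assume throughout that $0<H<\infty$.

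An encoder maps $(X^n,Y^n)$ to a finite binary string, possibly empty, with no prefix condition. A decoder forms $\hat X^n$ from that string and $Y^n$. Both may randomize. We study the infimum of the expected length under two constraints:

- $L_{\rm c}(n,\varepsilon)$, under the **maximum** error criterion $P(\hat X^n\ne X^n\mid Y^n)\le\varepsilon$ a.s.;
- $L_{\rm u}(n,\varepsilon)$, under the **average** error criterion $P(\hat X^n\ne X^n)\le\varepsilon$.

These are $L^*_{\max}$ and $L^*_{\rm avg}$ in [1]. For $\star\in\{{\rm c},{\rm u}\}$ define
$$\zeta_{\rm c}=\iota-h(Y),\qquad \zeta_{\rm u}=\iota-H,\qquad V_\star=E\zeta_\star^2,\qquad \mu_\star=E\zeta_\star^3 .$$
Then $V_{\rm c}\le V_{\rm u}$. Let $\varphi,\Phi$ be the standard normal density and distribution function, and write
$$p=1-\varepsilon,\qquad z=\Phi^{-1}(p),\qquad \psi(x)=x\varphi(x),$$
with $\varphi(\pm\infty)=\psi(\pm\infty)=0$.

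To my knowledge, the best previous results are the following.

**With side information.** Extending Kostina, Polyanskiy and Verdú [2], Sakai and Tan [1] proved for fixed $\varepsilon$ that
$$L_\star(n,\varepsilon)=pnH-\sqrt{nV_\star}\,\varphi(z)+O(\log n).$$
For $\star={\rm u}$ they assume $E|\zeta_{\rm u}|^3<\infty$. For $\star={\rm c}$ they assume that $E[|\zeta_{\rm c}|^3\mid Y]$ is bounded and, unless $Y$ is finite-valued, that $E[\zeta_{\rm c}^2\mid Y]$ is bounded away from zero.

**Without side information.** Here the two criteria coincide. For $V_{\rm u}>0$ and fixed $\varepsilon>0$, Sakai, Yavas and Tan [3] proved
$$L_{\rm u}(n,\varepsilon)=pnH-\sqrt{nV_{\rm u}}\,\varphi(z)-\frac p2\log n+O(1), \tag{1}$$
assuming that $\iota$ has an exponential moment. The case $\varepsilon=0$ on finite alphabets is due to Szpankowski and Verdú [4].

**Expansions up to $o(1)$.** These were available only for $\varepsilon=0$, finite alphabets and no side information. Szpankowski [5] treated binary sources and found that the constant term can oscillate. Nonlattice sources were treated in [4]; see Remark 3 below.

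The related problem of a fixed quantile of the length is studied in [6, 7, 8], and with side information in [9].

## 2. Results

Two arithmetic parameters enter the constant term.

*The span $d$.* Let $\iota'$ be a conditionally independent copy of $\iota$ given $Y$. If $V_{\rm c}>0$, let $d$ be the largest number such that $\iota-\iota'\in d\mathbb Z$ a.s. Put $d=0$ if there is no such number.

*The denominator $q$.* Let $q$ be the least positive integer such that $\iota\in a+q^{-1}\mathbb Z$ a.s. for some real $a$, and fix such an $a$. If there is none, put $q=\infty$ and $a=0$, and read every term with the factor $1/q$ as zero. Note that $d=0$ forces $q=\infty$.

Suppose $0<V_{\rm c}\le V_\star<\infty$. Let $(Z,G)$ be jointly normal with standard marginals and correlation $\sqrt{V_{\rm c}/V_\star}$. Let $U$ be independent of them and uniform on $(0,1)$. Put
$$\xi(U)=\begin{cases}\log\Big(dU+\dfrac d{2^d-1}\Big),&d>0,\\[2mm] \log\log e,&d=0,\end{cases}\qquad W=\xi(U)-\frac{\log e}2Z^2,\qquad b_n=\frac12\log(2\pi nV_{\rm c}).$$
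The mean of $\xi(U)$ is
$$\kappa(d)=\log\frac d{1-2^{-d}}+\frac d{2^d-1}-\log e\quad(d>0),\qquad \kappa(0)=\log\log e .$$
With $\operatorname{fr}(x)=x-\lfloor x\rfloor$ and $\beta(x)=\frac12-\operatorname{fr}(x)$, define
$$\Omega_\star(\theta,p)=\frac1q\,E\big[\beta(q(\theta+W));\,G\le z\big].$$
This vanishes if $q=\infty$. Otherwise it has period $1/q$ and mean zero in $\theta$, and $|\Omega_\star|\le p/(2q)$.

**Theorem 1.** Let $\star\in\{{\rm c},{\rm u}\}$. Suppose $V_{\rm c}>0$ and $E|\zeta_\star|^3<\infty$. Then, uniformly in $\varepsilon\in[0,1]$,
$$\boxed{\begin{aligned}L_\star(n,\varepsilon)={}&pnH-\sqrt{nV_\star}\,\varphi(z)-\frac p2\log(4\pi e\,nV_{\rm c})+p\,\kappa(d)\\&+\frac{3V_{\rm c}\log e-\mu_\star}{6V_\star}\,\psi(z)+\Omega_\star(na-b_n,p)+o(1).\end{aligned}} \tag{2}$$
For $\varepsilon=0$ the terms containing $\varphi(z)$ and $\psi(z)$ are absent, and $0<V_{\rm c}<\infty$ suffices.

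The remaining case is $V_{\rm c}=0$, in which $X$ is conditionally uniform given $Y$. There is then no $\log n$ term, even if $V_{\rm u}>0$.

**Theorem 2.** Suppose $V_{\rm c}=0$. The following hold uniformly in $\varepsilon\in[0,1]$.

(a) If $V_\star=0$, then (with $0\log0=0$)
$$L_\star(n,\varepsilon)=p\Big(nH+\log\frac pe-\frac12\Big)+\frac1q\int_0^p\beta(q(na+\log u))\,du+o(1).$$

(b) If $V_{\rm u}>0$ and $E\iota^3<\infty$, then
$$\begin{aligned}L_{\rm u}(n,\varepsilon)={}&p\Big(nH-\log e-\frac12\Big)-\sqrt{nV_{\rm u}}\,\varphi(z)-\frac{\mu_{\rm u}}{6V_{\rm u}}\psi(z)\\&+\frac pq\int_0^1\beta(q(na+\log u))\,du+o(1).\end{aligned}$$

**Theorem 3 (sharpness).**

(a) Suppose $V_{\rm c}>0$, $E\iota^2<\infty$ and $E\iota^3=\infty$. For every $\varepsilon\in(\frac12,1)$,
$$L_{\rm u}(n,\varepsilon)-\Big(pnH-\sqrt{nV_{\rm u}}\,\varphi(z)-\frac p2\log n\Big)\longrightarrow+\infty .$$
Thus, when $0<V_{\rm c}\le V_{\rm u}<\infty$, expansion (1) holds for all $\varepsilon$ if and only if $E\iota^3<\infty$.

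(b) Fix $\varepsilon\in[0,1)$ and a positive sequence $\delta_n\to0$. There is a ternary source without side information for which the remainder in (2) is not $O(\delta_n)$.

So Theorem 1 gives the logarithmic and constant terms in both main theorems of [1], and it replaces their almost-sure hypotheses by a moment condition. Without side information, it gives the constant term missing from [3] and replaces the exponential moment by the optimal condition.

**Remark 1.** The variance inside the logarithm in (2) is $V_{\rm c}$ under both criteria. If $V_{\rm c}>0$, $E\iota^3<\infty$ and $q=\infty$, the cost of the maximum criterion is therefore
$$L_{\rm c}-L_{\rm u}=\sqrt n\big(\sqrt{V_{\rm u}}-\sqrt{V_{\rm c}}\big)\varphi(z)+\Big[\frac{\log e}2\Big(1-\frac{V_{\rm c}}{V_{\rm u}}\Big)+\frac{\mu_{\rm u}}{6V_{\rm u}}-\frac{\mu_{\rm c}}{6V_{\rm c}}\Big]\psi(z)+o(1).$$

**Remark 2.** The periodic term is not identically zero when $q<\infty$. In that case $qd\in\mathbb Z$, and the boundedly convergent series $\beta(x)=\sum_{k\ge1}\sin(2\pi kx)/(\pi k)$ gives
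$$\Omega_\star(\theta,1)=\frac1{\pi q}\sum_{k\ge1}\frac1k\operatorname{Im}\frac{\exp\big(2\pi ikq(\theta+\log\frac d{2^d-1})\big)}{(1+2\pi ikq\log e)^{3/2}} .$$

**Remark 3.** For $\varepsilon=0$ and $d=0$, (2) reads $nH-\frac12\log(4\pi e\,nV_{\rm c})+\log\log e+o(1)$. The nonlattice formula of [4], as quoted in [7] with the variance in bits squared, is $nH-\frac12\log(8\pi e\,nV_{\rm c})+o(1)$. Theorem 1 shows that the quoted constant must be increased by $\frac12+\log\log e$. In our proof, $\log\log e$ comes from $\int_{-\infty}^02^y\,dy=\log e$, and rounding down saves $\frac12$ bit on average.

The proof has two parts. Sections 4 and 5 find the difference between $L_\star$ and the cutoff entropy of [1] up to $o(1)$, using only second moments. Section 6 expands the cutoff entropy.

## 3. Preliminaries

Let $\mathcal B_n=\sigma(Y^n)$ if $\star={\rm c}$, and let $\mathcal B_n$ be trivial if $\star={\rm u}$. Let $\iota_j,\zeta_j$ be the values of $\iota,\zeta_\star$ at $(X_j,Y_j)$. Put
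$$S_n=\sum_{j\le n}\iota_j,\qquad M_n=\sum_{j\le n}h(Y_j),\qquad T_n=S_n-E[S_n\mid\mathcal B_n]=\sum_{j\le n}\zeta_j,$$
$$Z_n=\frac{S_n-M_n}{\sqrt{nV_{\rm c}}},\qquad G_n=\frac{T_n}{\sqrt{nV_\star}} .$$
If a denominator is zero, we set that variable and its limit ($Z$ or $G$) to zero. **When $V_{\rm c}=0$ we put $b_n=0$ and $W=\log U$.** Whenever $V_\star>0$, $G$ is standard normal and independent of $U$.

### 3.1 Truncated means

Let $T$ be integrable, with conditional quantile function $Q$ given $\mathcal B_n$. Define the $\mathcal B_n$-measurable variable
$$C_p(T)=\int_0^pQ(u)\,du .$$
Then $EC_p(S_n)$ is the cutoff entropy of [1].

A *weight of level $p$* is a random variable $w\in[0,1]$ with $E[w\mid\mathcal B_n]=p$. A *threshold weight for $T$* is a $[0,1]$-valued variable equal to 1 on $\{T<\tau\}$ and to 0 on $\{T>\tau\}$, for some $\mathcal B_n$-measurable $\tau\in[-\infty,\infty]$. Threshold weights of every level $p$ exist, and they satisfy $E[wT\mid\mathcal B_n]=C_p(T)$.

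We have $wT\ge wt-(t-T)^+$, with equality for a threshold weight at $t=\tau$. This gives the standard formulas (cf. [2, 10])
$$C_p(T)=\min_{w\text{ of level }p}E[wT\mid\mathcal B_n]=\sup_{t\in\mathbb R}\big\{pt-E[(t-T)^+\mid\mathcal B_n]\big\}. \tag{3}$$
For $p=0$ and $p=1$, let $t\to-\infty$ and $t\to+\infty$ respectively.

Given $Y^n$, list the source words by decreasing conditional probability, breaking ties by a fixed enumeration. Let $R_n$ be the rank of $X^n$, and put $\ell_n=\lfloor\log R_n\rfloor$. Note that $0\le\ell_n\le S_n$.

**Lemma 1** ([1, Lemmas 1 and 5]).
$$L_\star(n,\varepsilon)=EC_p(\ell_n)=E\sum_{k\ge1}\big(p-P(R_n<2^k\mid\mathcal B_n)\big)^+.$$

*Proof.* The second equality is the layer-cake formula. Fix $Y^n$ and the randomness of a code. At most $2^k-1$ words are both decoded correctly and given length less than $k$. So for an admissible code, the conditional probability of length at least $k$ is at least the $k$th summand. Conversely, let $w$ be a threshold weight of level $p$ for $\ell_n$. Send the $R_n$th shortest string with probability $w$, and the empty string otherwise. ∎

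### 3.2 Characteristic functions

Suppose $0<V:=V_\star<\infty$, and put $s=\sqrt{nV}$. Define
$$f_j(\omega)=E[e^{i\omega\zeta_j}\mid\mathcal B_n],\qquad v_j=E[\zeta_j^2\mid\mathcal B_n],\qquad g_j(\omega)=e^{-v_j\omega^2/2}.$$
These depend only on $Y_j$, and are deterministic if $\star={\rm u}$. In both cases they are i.i.d. in $j$. Put
$$F_n=\prod_{j\le n}f_j,\qquad \Gamma_n=\prod_{j\le n}g_j,\qquad \Pi_j=\prod_{k<j}f_k\prod_{j<k\le n}g_k,\qquad \rho=\max(E|f_1|,Eg_1).$$

**Lemma 2.**

(a) We have $\rho(\omega)<1$ for almost every $\omega$. There are $\delta,\gamma>0$ such that $\rho(\omega)\le e^{-\gamma\omega^2}$ for $|\omega|\le\delta$. If $\star={\rm c}$, one may take $\delta=\pi/d$ when $d>0$, and any $\delta$ when $d=0$, with $\gamma$ depending on $\delta$.

(b) For fixed $x$, both $F_n(x/\sqrt n)$ and $\Pi_j(x/\sqrt n)$ tend to $e^{-Vx^2/2}$ in $L^1$, uniformly in $j\le n$.

*Proof.* (a) Let $D$ be the difference of two conditionally independent copies of $\zeta_1$ given $\mathcal B_1$. Then
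$$(E|f_1(\omega)|)^2\le E|f_1(\omega)|^2=E\cos(\omega D)=1-V\omega^2+o(\omega^2).$$
The function $E\cos(\omega D)$ equals 1 exactly when $\omega D\in2\pi\mathbb Z$ a.s. These $\omega$ form a discrete subgroup. For $\star={\rm c}$ it is $(2\pi/d)\mathbb Z$, or $\{0\}$ if $d=0$. Also $Eg_1(\omega)=1-V\omega^2/2+o(\omega^2)$, and $Eg_1(\omega)<1$ for $\omega\ne0$. Continuity gives the claims.

(b) We have $|f_1-g_1|\le v_1\omega^2$, and $f_1-g_1=o(\omega^2)$ a.s. as $\omega\to0$. By dominated convergence, $nE|f_1-g_1|(x/\sqrt n)\to0$. All factors have modulus at most 1, so replacing each $f_k$ by $g_k$ changes any of the products by $o(1)$ in $L^1$. Now apply the law of large numbers to the $v_k$. ∎

## 4. The rank of the source word

In this section we use Section 3.2 with $\star={\rm c}$, so $s=\sqrt{nV_{\rm c}}$. Let $\nu_n$ be the conditional law of $S_n$ given $Y^n$. If $s>0$, put $\varphi_n(x)=\varphi((x-M_n)/s)$.

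We first adapt the classical Fourier proof of the local limit theorem [11, Ch. 10] to the random measure $\nu_n$.

**Lemma 3.** Suppose $0<V_{\rm c}<\infty$.

(a) If $d>0$, then $\nu_n$ is carried by a coset of $d\mathbb Z$, and $E\sup_x|s\nu_n\{x\}-d\varphi_n(x)|\to0$, where $x$ ranges over that coset.

(b) If $d=0$, then $E\sup_{x\in\mathbb R}\big|s\nu_n(x+I)-|I|\varphi_n(x)\big|\to0$ for every bounded half-open interval $I$.

*Proof.* For $\delta$ as in Lemma 2(a), put
$$J_n=s\int_{-\delta}^\delta|F_n(\omega)-e^{-s^2\omega^2/2}|\,d\omega .$$
Substitute $\omega=x/\sqrt n$. Since $E|F_n|\le\rho^n$, Lemma 2 and dominated convergence give $EJ_n\to0$. We also use
$$\varphi_n(x)=\frac s{2\pi}\int_{\mathbb R}e^{-i\omega(x-M_n)}e^{-s^2\omega^2/2}\,d\omega .$$

(a) Given $Y_j$, the variable $\iota_j$ lies in one coset of $d\mathbb Z$. Hence so does $S_n$ given $Y^n$. On that coset,
$$\nu_n\{x\}=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}e^{-i\omega(x-M_n)}F_n(\omega)\,d\omega .$$
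With $\delta=\pi/d$, the supremum is at most $dJ_n/(2\pi)$ plus a deterministic Gaussian tail that tends to zero.

(b) We use Selberg's functions [12]. For each $\delta>0$ there are continuous integrable functions $k_-\le1_I\le k_+$ with $\int k_\pm=|I|\pm2\pi/\delta$, whose transforms $\hat k_\pm(\omega)=\int e^{-i\omega y}k_\pm(y)\,dy$ vanish for $|\omega|>\delta$. For $k=k_\pm$, Fourier inversion gives
$$\Big|s\!\int\! k(y-x)\,\nu_n(dy)-\hat k(0)\varphi_n(x)\Big|\le\frac{\|\hat k\|_\infty}{2\pi}J_n+\frac s{2\pi}\int|\hat k(\omega)-\hat k(0)|e^{-s^2\omega^2/2}d\omega .$$
The right side does not depend on $x$ and tends to zero in $L^1$. So the upper limit in (b) is at most $2\pi/\delta$, and $\delta$ is arbitrary. ∎

Let $N^<$ and $N^=$ be the numbers of words $x^n$ for which $-\log P(x^n\mid Y^n)$ is less than $S_n$ and equal to $S_n$, respectively. As in [6, 7, 9], we count them by a change of measure:
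$$2^{-S_n}N^<=\int_{y<S_n}2^{y-S_n}\nu_n(dy),\qquad 2^{-S_n}N^==\nu_n\{S_n\}. \tag{4}$$
Given $(Y^n,S_n)$, the variable $R_n-N^<$ is uniform on $\{1,\dots,N^=\}$. Take an independent uniform variable $U'$ on $(0,1)$ and put $U_n=(R_n-N^<-U')/N^=$. Then $U_n$ is uniform on $(0,1)$, is independent of $(Y^n,S_n)$, and
$$R_n=N^<+\lceil U_nN^=\rceil . \tag{5}$$

**Lemma 4.** Suppose $V_{\rm c}<\infty$, and put $W_n=\log R_n-S_n+b_n$. Then $(W_n)$ is uniformly integrable. Moreover, in probability,
$$W_n-\xi(U_n)+\frac{\log e}2Z_n^2\to0\quad\text{if }V_{\rm c}>0,\qquad W_n-\log U_n\to0\quad\text{if }V_{\rm c}=0 .$$

*Proof.* Since $H>0$, the mean $E2^{-S_n}=(E2^{-\iota})^n$ decays exponentially.

If $V_{\rm c}=0$, then $N^<=0$ and $N^==2^{S_n}$. So $U_n\le2^{W_n}\le\min(1,U_n+2^{-S_n})$, which proves both claims.

Let $V_{\rm c}>0$ and put $K_n=s2^{-S_n}R_n$, so that $W_n=\log(\sqrt{2\pi}K_n)$. We claim that
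$$E\big|K_n-2^{\xi(U_n)}\varphi(Z_n)\big|\to0. \tag{6}$$
We use the bound $|\varphi_n(S_n-y)-\varphi(Z_n)|\le|y|/s$.

If $d>0$, then (4) and (5) show that $K_n$ is within $s2^{-S_n}$ of
$$U_n\,s\nu_n\{S_n\}+\sum_{j\ge1}2^{-jd}\,s\nu_n\{S_n-jd\}.$$
By Lemma 3(a), this differs from $d\big(U_n+\frac1{2^d-1}\big)\varphi(Z_n)$ by $o(1)$ in $L^1$. That is (6).

If $d=0$, fix $l>0$. By (4) and (5),
$$\sum_{j\ge0}2^{-(j+1)l}s\nu_n\big(S_n-jl+[-l,0)\big)\le K_n\le\sum_{j\ge0}2^{-jl}s\nu_n\big(S_n-jl+(-l,0]\big).$$
By Lemma 3(b), these bounds equal $\frac l{2^l-1}\varphi(Z_n)$ and $\frac l{1-2^{-l}}\varphi(Z_n)$ up to $o(1)$ in $L^1$. Both coefficients tend to $\log e$ as $l\to0$. This proves (6).

Since $Z_n$ is tight and $\xi$ is bounded, taking logarithms in (6) gives the stated convergence in probability. Also $\sup_nEK_n<\infty$, so the upper tails of $W_n$ decay exponentially, uniformly in $n$.

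For the lower tails, let $0<\eta<1$ and $s\ge1$. On the event $\{K_n\le\eta,\ k\le S_n<k+1\}$, the word $X^n$ has rank at most $\eta2^{k+1}/s$ and conditional probability at most $2^{-k}$. Given $Y^n$, this event therefore has probability at most $2\eta/s$. At most $2xs+2$ integers $k$ are compatible with $|Z_n|\le x$. Chebyshev's inequality with $x=\eta^{-1/3}$ now gives
$$P(K_n\le\eta)\le4x\eta+4\eta+x^{-2}\le9\eta^{2/3}.$$
So the lower tails of $W_n$ also decay exponentially, uniformly in all large $n$. ∎

## 5. Reduction to the cutoff entropy

Let $\Theta$ be independent of $(Z,G,U)$. It is uniform on $\mathbb R/\mathbb Z$ if $q=\infty$, and uniform on $\{0,1/q,\dots,(q-1)/q\}\subset\mathbb R/\mathbb Z$ otherwise.

**Lemma 5.** If $V_\star<\infty$, then $(Z_n,G_n,U_n,(S_n-na)\bmod1)$ converges in law to $(Z,G,U,\Theta)$. If also $V_\star>0$, then $P(G_n\le x\mid\mathcal B_n)\to\Phi(x)$ in $L^2$ for each $x$.

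*Proof.* The variable $U_n$ is independent of the other three. For $\alpha,\alpha'\in\mathbb R$ and $k\in\mathbb Z$, consider
$$E\exp\big(i\alpha Z_n+i\alpha'G_n+2\pi ik(S_n-na)\big).$$
This is the $n$th power of a number that tends to $Ee^{2\pi ik(\iota-a)}$. The integers $k$ for which the latter has modulus 1 form the group $q\mathbb Z$, read as $\{0\}$ if $q=\infty$.

For $k$ outside this group, the expression tends to zero. For $k$ in the group, $k(S_n-na)$ is an integer, and the bivariate central limit theorem applies. The correlation is the stated one because $E\zeta_{\rm c}\zeta_\star=V_{\rm c}$. The continuity theorem on $\mathbb R^2\times\mathbb R/\mathbb Z$ gives the first claim.

Let $G_n'$ be a conditionally independent copy of $G_n$ given $\mathcal B_n$. Then $(G_n,G_n')$ is a normalized sum of i.i.d. vectors with uncorrelated coordinates. So the first two moments of $P(G_n\le x\mid\mathcal B_n)$ tend to $\Phi(x)$ and $\Phi(x)^2$. ∎

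Put $A_p=\{G\le z\}$ if $V_\star>0$, and $A_p=\{U\le p\}$ if $V_\star=0$.

**Proposition 6.** If $V_\star<\infty$, then uniformly in $p\in[0,1]$,
$$L_\star(n,\varepsilon)=EC_p(S_n)-pb_n+E[W;A_p]-\frac p2+\frac1qE\big[\beta(q(na-b_n+W));A_p\big]+o(1).$$

*Proof.* Put $\theta_n=na-b_n$ and
$$\Delta_n=\ell_n-S_n+b_n=W_n-\operatorname{fr}\big(\theta_n+(S_n-na)+W_n\big).$$
By Lemma 4, $(\Delta_n)$ is uniformly integrable. Define
$$\Delta(\theta)=W-\operatorname{fr}(\theta+\Theta+W),\qquad \Lambda(\theta,p)=E[\Delta(\theta);A_p].$$
Since $W$ has no atoms and is independent of $\Theta$, the function $\Lambda$ is continuous on the compact space $\mathbb R/\mathbb Z\times[0,1]$.

Hermite's identity $\sum_{j=0}^{q-1}\lfloor x+j/q\rfloor=\lfloor qx\rfloor$ gives $E\operatorname{fr}(x+\Theta)=\frac12-\frac1q\beta(qx)$. For $q=\infty$ the mean is $\frac12$. So the last three explicit terms in the proposition sum to $\Lambda(\theta_n,p)$.

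By Lemma 1 and compactness, it suffices to prove the following. Along any subsequence with $\theta_n\to\theta\pmod1$, and for any $p_n\to p$,
$$EC_{p_n}(\ell_n)-EC_{p_n}(S_n)+p_nb_n\longrightarrow\Lambda(\theta,p). \tag{7}$$
Along such a subsequence, Lemmas 4 and 5 and the continuous mapping theorem give
$$(\Delta_n,G_n,U_n)\Rightarrow(\Delta(\theta),G,U). \tag{8}$$
The discontinuity of $\operatorname{fr}$ is harmless because $P(\theta+\Theta+W\in\mathbb Z)=0$.

*Case $V_\star=0$.* Here $S_n$ is $\mathcal B_n$-measurable, and $\ell_n=\lfloor\log\lceil U_n2^{S_n}\rceil\rfloor$ is nondecreasing in $U_n$. The left side of (7) therefore equals $E[\Delta_n;U_n\le p_n]$. Now use (8) and uniform integrability.

*Case $V_\star>0$.* Let $w_n$ and $w_n'$ be threshold weights of level $p_n$ for $\ell_n$ and $S_n$ respectively. Using each as a competitor in the other's minimum in (3), we get
$$E[w_n\Delta_n]\le EC_{p_n}(\ell_n)-EC_{p_n}(S_n)+p_nb_n\le E[w_n'\Delta_n]. \tag{9}$$
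Put $z=\Phi^{-1}(p)$ and $\tilde G_n=G_n+\Delta_n/\sqrt{nV_\star}$. Since $\tilde G_n-G_n\to0$ in probability and $G$ has no atoms,
$$E\big|1_{\{\tilde G_n\le z\}}-1_{\{G_n\le z\}}\big|\to0 .$$
Both $w_n$ and $1_{\{\tilde G_n\le z\}}$ are threshold weights for $\ell_n$, so given $\mathcal B_n$ one of them dominates the other. By the last display and Lemma 5,
$$E\big|w_n-1_{\{\tilde G_n\le z\}}\big|=E\big|p_n-P(\tilde G_n\le z\mid\mathcal B_n)\big|\to0 .$$
Hence $w_n-1_{\{G_n\le z\}}\to0$ in $L^1$. The same argument, with $G_n$ in place of $\tilde G_n$, applies to $w_n'$.

By uniform integrability, both outer terms in (9) equal $E[\Delta_n;G_n\le z]+o(1)$. By (8), this tends to $\Lambda(\theta,p)$. ∎

## 6. Expansion of the cutoff entropy

**Proposition 7.** If $V_\star>0$ and $E|\zeta_\star|^3<\infty$, then uniformly in $p\in[0,1]$,
$$EC_p(S_n)=pnH-\sqrt{nV_\star}\,\varphi(z)-\frac{\mu_\star}{6V_\star}\psi(z)+o(1).$$

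No lattice condition is needed, because (3) involves only the integral of the distribution function.

*Proof.* Use the notation of Section 3.2. Put $\mu=\mu_\star$, $\lambda=\mu/(6V)$ and $\sigma^2=\sum_{j\le n}v_j$. Let
$$\Psi_\sigma(t)=\int(t-\sigma y)^+\varphi(y)\,dy .$$
Since $EC_p(S_n)=pnH+EC_p(T_n)$, it suffices to study $T_n$.

We have $x^+=(x+|x|)/2$ and $|x|=\pi^{-1}\int_{\mathbb R}(1-\cos\omega x)\,\omega^{-2}d\omega$. As $E[T_n\mid\mathcal B_n]=0$, it follows that
$$E[(t-T_n)^+\mid\mathcal B_n]-\Psi_\sigma(t)=-\frac1{2\pi}\operatorname{Re}\int_{\mathbb R}e^{-i\omega t}\,\frac{F_n(\omega)-\Gamma_n(\omega)}{\omega^2}\,d\omega . \tag{10}$$

**Step 1: an integrated Edgeworth expansion.** We show that $E\eta_n\to0$, where
$$\eta_n=\int_{\mathbb R}\Big|F_n(\omega)-\Gamma_n(\omega)-\frac{n\mu}6(i\omega)^3e^{-s^2\omega^2/2}\Big|\frac{d\omega}{\omega^2}.$$
Take $\delta,\gamma$ from Lemma 2(a). On $|\omega|>\delta$ the Gaussian term contributes $o(1)$. Also $E|F_n-\Gamma_n|\le2\rho^n$, which tends to zero almost everywhere. Since $\omega^{-2}$ is integrable on this range, the range contributes $o(1)$.

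On $|\omega|\le\delta$, substitute $\omega=x/\sqrt n$. The expected integrand becomes
$$x^{-2}\,E\Big|\sqrt n\,(F_n-\Gamma_n)(x/\sqrt n)-\frac\mu6(ix)^3e^{-Vx^2/2}\Big|. \tag{11}$$
Put $\mu_j=E[\zeta_j^3\mid\mathcal B_n]$ and $t_j=E[|\zeta_j|^3\mid\mathcal B_n]\ge v_j^{3/2}$. Taylor's theorem and the bound $|e^{-y}-1+y|\le y^{3/2}$ for $y\ge0$ give
$$|f_j-g_j|\le t_j|\omega|^3,\qquad f_j-g_j=\frac{\mu_j}6(i\omega)^3+o(|\omega|^3)\quad\text{a.s. as }\omega\to0 .$$
By dominated convergence, $n^{3/2}(f_j-g_j)(x/\sqrt n)-\mu_j(ix)^3/6\to0$ in $L^1$, at a rate independent of $j$.

Now use the telescoping identity $F_n-\Gamma_n=\sum_j(f_j-g_j)\Pi_j$. Here $|\Pi_j|\le1$, and $\Pi_j$ is independent of $Y_j$. Lemma 2(b) therefore gives
$$\sqrt n\,(F_n-\Gamma_n)(x/\sqrt n)-\frac{(ix)^3}6e^{-Vx^2/2}\,\frac1n\sum_{j\le n}\mu_j\to0\quad\text{in }L^1 .$$
By the $L^1$ law of large numbers, (11) tends to zero for each $x\ne0$.

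The same identity gives $E|F_n-\Gamma_n|\le n\,Et_1\,|\omega|^3\rho^{n-1}$. For $n\ge2$ and $|x|\le\delta\sqrt n$, (11) is thus at most a constant times $|x|(e^{-\gamma x^2/2}+e^{-Vx^2/2})$. Dominated convergence proves $E\eta_n\to0$.

Inserting the Gaussian term in place of $F_n-\Gamma_n$ in (10) yields $-\frac{n\mu}6\frac d{dt}\big[\varphi(t/s)/s\big]=\lambda\psi(t/s)$. Hence
$$\sup_t\big|E[(t-T_n)^+\mid\mathcal B_n]-\Psi_\sigma(t)-\lambda\psi(t/s)\big|\le\eta_n . \tag{12}$$

**Step 2: optimizing in $t$.** By (3) and (12), $C_p(T_n)$ is within $\eta_n$ of
$$\sup_t\{pt-\Psi_\sigma(t)-\lambda\psi(t/s)\}=:-\sigma\varphi(z)-\lambda\psi(z)+e_n(p).$$
Since $\sup_t\{pt-\Psi_\sigma(t)\}=-\sigma\varphi(z)$, also when $\sigma=0$, we have $|e_n(p)|\le2|\lambda|\,\|\psi\|_\infty$.

Almost surely $\sigma/s\to1$. Since $x\psi'(x)$ is bounded, it follows that $\sup_x|\psi(x\sigma/s)-\psi(x)|\to0$. Substituting $t=\sigma x$, we get, almost surely and uniformly in $p$,
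$$e_n(p)=\sup_x\Big\{-\sigma\int_z^x(\Phi(y)-p)\,dy-\lambda(\psi(x)-\psi(z))\Big\}+o(1).$$
This supremum is nonnegative, as one sees by letting $x\to z$.

Since $\varphi\le1$, the integral is at least $\frac12(\Phi(x)-p)^2$. Let $\varpi$ be the modulus of continuity of $\psi\circ\Phi^{-1}$ on $[0,1]$. The supremum is then at most
$$\sup_{0\le r\le1}\big\{|\lambda|\varpi(r)-\sigma r^2/2\big\},$$
which tends to zero as $\sigma\to\infty$. By bounded convergence, $E\sup_p|e_n(p)|\to0$. So, uniformly in $p$,
$$EC_p(T_n)=-\varphi(z)E\sigma-\lambda\psi(z)+o(1).$$

**Step 3: $E\sigma=s+o(1)$.** Put $B=\sigma^2/s^2-1$. Since $E\sigma^2=s^2$,
$$0\le s-E\sigma=\frac s2E(\sigma/s-1)^2\le\frac s2E\min(|B|,B^2).$$
Write $B=B_1+B_2$, where $B_1$ and $B_2$ are the centered sums of $v_j1_{\{v_j\le n\}}/s^2$ and $v_j1_{\{v_j>n\}}/s^2$. Considering which of $|B_1|,|B_2|$ is larger shows that $\min(|B|,B^2)\le4B_1^2+2|B_2|$. Therefore
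$$s-E\sigma=O\big(n^{-1/2}E[v_1^2;v_1\le n]+n^{1/2}E[v_1;v_1>n]\big).$$
This tends to zero by dominated convergence, with dominating function $v_1^{3/2}\le t_1$. ∎

## 7. Proofs of the theorems

### Theorem 1

The Gaussian pair satisfies $E[Z^2\mid G]=1+(V_{\rm c}/V_\star)(G^2-1)$, and $E[G^2-1;G\le z]=-\psi(z)$. Hence
$$E[W;G\le z]=p\,\kappa(d)-\frac p2\log e+\frac{V_{\rm c}\log e}{2V_\star}\psi(z).$$
Insert this and Proposition 7 into Proposition 6. Since $b_n+\frac12\log e+\frac12=\frac12\log(4\pi e\,nV_{\rm c})$, we obtain (2).

For $\varepsilon=0$ the two criteria coincide and $EC_1(S_n)=nH$. So only Proposition 6 with $\star={\rm c}$ is needed. ∎

### Theorem 2

Apply Proposition 6 with $b_n=0$ and $W=\log U$. In (a), $EC_p(S_n)=pnH$ and $E[\log U;U\le p]=p\log(p/e)$. In (b), $A_p$ is independent of $U$, we have $E\log U=-\log e$, and Proposition 7 applies. ∎

### Theorem 3(a)

We follow the leading-term approach to normal approximation of Hall [13]. Take $\star={\rm u}$, and write $\zeta=\iota-H$, $f=f_1$ and $g=g_1$. Here $\sigma=s$ and $-\infty<z<0$. By Proposition 6, it suffices to show that $C_p(T_n)+s\varphi(z)\to\infty$. Taking $t=zs$ in (3) gives
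$$C_p(T_n)+s\varphi(z)\ge\Psi_s(zs)-E(zs-T_n)^+ . \tag{13}$$

Put $m_n=E[\zeta^2\min(|\zeta|,\sqrt n)]$. The hypotheses give $m_n\to\infty$ and $m_n=o(\sqrt n)$. Let
$$r(\omega)=f(\omega)-1+\frac{V\omega^2}2=-\omega^2E\Big[\zeta^2\int_0^1(1-y)(e^{i\omega y\zeta}-1)\,dy\Big]. \tag{14}$$
Then $|r(\omega)|\le V\omega^2$, and
$$|r(\omega)|\le\omega^2E[\zeta^2\min(|\omega\zeta|,1)]\le\omega^2(1+\sqrt n|\omega|)\,m_n/\sqrt n .$$

Take $\delta,\gamma$ from Lemma 2(a). On $|\omega|\le\delta$ we have $f-g=r+O(\omega^4)$ and $r(1-g)=O(\omega^4)$. Taylor's theorem gives
$$|f^n-g^n-n(f-g)g^{n-1}|\le n^2|f-g|^2\rho^{n-2}.$$
So for $n\ge4$ and $|\omega|\le\delta$,
$$|f^n-g^n-nrg^n|=O\big((n^2|r|^2+n^2\omega^8+n\omega^4)\,e^{-\gamma n\omega^2/2}\big).$$
The integral of this against $\omega^{-2}d\omega$ is $O((m_n^2+1)/\sqrt n)=o(m_n)$. The range $|\omega|>\delta$ contributes $O(1)=o(m_n)$.

We may therefore replace $f^n-g^n$ by $nrg^n$ in (10), with error $o(m_n)$. By (14) and Fubini's theorem, the right side of (13) equals
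$$\frac ns\,E\Big[\zeta^2\int_0^1(1-y)\big(\varphi(z)-\varphi(z-y\zeta/s)\big)\,dy\Big]+o(m_n).$$
Since $\zeta\ge-H$ and $\varphi$ is Lipschitz, the event $\{\zeta<0\}$ contributes $O(1)$.

Since $z<0$, there is $\gamma_0>0$ such that $\varphi(z)-\varphi(z-x)\ge\gamma_0\min(x,1)$ for all $x\ge0$. The event $\{\zeta>0\}$ thus contributes at least
$$\frac{\gamma_0}{6V}E[\zeta^2\min(\zeta,s);\zeta>0]\ge\frac{\gamma_0\min(1,\sqrt V)}{6V}(m_n-H^3).$$
So (13) tends to $+\infty$. The equivalence stated in (a) follows from this and Theorem 1. ∎

### Theorem 3(b)

First, $\kappa(d)>\kappa(0)$ for $d>0$. Indeed, with $x=(d\ln2)/2$,
$$(\kappa(d)-\kappa(0))\ln2=\ln\frac x{\sinh x}+x\coth x-1 .$$
This tends to 0 as $x\to0$, and its derivative is $1/x-x/\sinh^2x>0$.

For $(\alpha,\alpha')\in(0,\infty)^2$, consider the ternary law proportional to $(1,2^{-\alpha},2^{-\alpha'})$. Let $r_n(\alpha,\alpha')$ be $L_{\rm u}(n,\varepsilon)$ minus the explicit terms of (2), computed with $\kappa(0)$ in place of $\kappa(d)$ and with $\Omega=0$. By Lemma 1, $r_n$ is continuous. If $\alpha/\alpha'$ is irrational, then $d=0$ and $q=\infty$, so $r_n$ is the true remainder.

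Suppose (b) fails. Then $(0,\infty)^2$ is covered by the countably many lines $\alpha/\alpha'\in\mathbb Q$ together with the closed sets
$$\{(\alpha,\alpha'):|r_n(\alpha,\alpha')|\le m\delta_n\text{ for all }n\},\qquad m=1,2,\dots$$
By Baire's theorem, one of these closed sets has nonempty interior. It therefore contains a point with $\alpha/\alpha'$ rational and $\alpha$ irrational, and $r_n\to0$ at that point.

But at that point $d>0$ and $q=\infty$. Theorem 1 then gives $r_n\to p(\kappa(d)-\kappa(0))>0$, a contradiction. ∎

## References

1. Y. Sakai and V. Y. F. Tan, Variable-length source dispersions differ under maximum and average error criteria, *IEEE Trans. Inf. Theory* 66 (2020); arXiv:1910.05724.
2. V. Kostina, Y. Polyanskiy and S. Verdú, Variable-length compression allowing errors, *IEEE Trans. Inf. Theory* 61 (2015); arXiv:1402.0608.
3. Y. Sakai, R. C. Yavas and V. Y. F. Tan, Third-order asymptotics of variable-length compression allowing errors, *IEEE Trans. Inf. Theory* 67 (2021); arXiv:2007.05147.
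4. W. Szpankowski and S. Verdú, Minimum expected length of fixed-to-variable lossless compression without prefix constraints, *IEEE Trans. Inf. Theory* 57 (2011).
5. W. Szpankowski, A one-to-one code and its anti-redundancy, *IEEE Trans. Inf. Theory* 54 (2008).
6. V. Strassen, Asymptotische Abschätzungen in Shannons Informationstheorie, *Trans. Third Prague Conf. Information Theory* (1962).
7. I. Kontoyiannis and S. Verdú, Lossless data compression at finite blocklengths, arXiv:1212.2668.
8. M. Hayashi, Semi-finite length analysis for information theoretic tasks, arXiv:1811.00262.
9. L. Gavalakis and I. Kontoyiannis, Fundamental limits of lossless data compression with side information, arXiv:1912.05734.
10. R. T. Rockafellar and S. Uryasev, Conditional value-at-risk for general loss distributions, *J. Banking & Finance* 26 (2002).
11. L. Breiman, *Probability*, Addison-Wesley, 1968.
12. J. D. Vaaler, Some extremal functions in Fourier analysis, *Bull. Amer. Math. Soc.* 12 (1985).
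13. P. Hall, *Rates of Convergence in the Central Limit Theorem*, Pitman, 1982.
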